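\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\title{Series-Parallel Metrics Can Be Recognized in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance realization problem for a graph class asks whether a given finite metric is the shortest-path metric on a set of terminals in some edge-weighted graph of the class. The graph may contain additional Steiner vertices. The problem is solvable in polynomial time for trees, cacti and outerplanar graphs, and was recently shown to be NP-hard for planar graphs.

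We settle the case of series-parallel graphs, which lie between the outerplanar and the planar graphs. We give a polynomial-time algorithm that decides whether a metric is realized by a $K_4$-minor-free graph, and constructs such a graph if there is one.

We also show that the problem is NP-complete for every proper minor-closed class that contains the planar graphs. Together, these results give a dichotomy: $K_t$-minor-free metrics can be recognized in polynomial time for $t\le 4$, and recognizing them is NP-complete for every $t\ge 5$.
\end{abstract}

\section{Introduction}

Reconstructing a network from distances between some of its nodes is a problem that goes back to Hakimi and Yau~\cite{HY65}. A \emph{realization} of a finite metric space $(X,d)$ is a connected graph $G$ with positive edge lengths such that $X\subseteq V(G)$ and $d_G(x,y)=d(x,y)$ for all $x,y\in X$. The points of $X$ are the \emph{terminals}, and the other vertices are \emph{Steiner vertices}. For a graph class $\cC$, we call $(X,d)$ a \emph{$\cC$-metric} if it has a realization in $\cC$.

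Membership of a \emph{graph} in any fixed minor-closed class can be tested in polynomial time~\cite{RS95,RS04}. For metrics the situation is different, because the Steiner vertices are not part of the input. Linial and Rabinovich~\cite{Mat02} asked for the complexity of recognizing planar metrics, and Dhar, Kar, Kisfaludi-Bak, Le, Lewandowski and W\k{e}grzycki~\cite{DKK26} proved that this is NP-hard.

On the positive side, tree metrics are characterized by a four-point condition~\cite{Bun74}. Polynomial-time algorithms are also known for cactus metrics~\cite{HHMM20} and for Okamura--Seymour metrics, in which all terminals lie on one face~\cite{HLST88,CO20,CT24}. The most recent step is an $O(n^5)$ algorithm for outerplanar metrics on $n$ points, due to Chen and Tan~\cite{CT26} and Chen, Pylyavskyy and Tan~\cite{CPT26}.

The standard class between outerplanar and planar graphs is that of \emph{series-parallel} graphs. By this we mean the $K_4$-minor-free graphs, or equivalently the graphs of treewidth at most two. Their metrics have a central place in embedding theory. They embed into $\ell_1$ with constant distortion~\cite{GNRS04}, and they already require the largest Euclidean distortion, up to a constant factor, of any planar metric~\cite{NR03}. To our knowledge, the complexity of recognizing them was open.

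\begin{question}\label{q:main}
Can series-parallel metrics be recognized in polynomial time? More generally, for which $t$ can $K_t$-minor-free metrics be recognized in polynomial time?
\end{question}

In all the tractable cases above, the terminals lie on one face of a planar realization. They therefore have a cyclic order, whose intervals give polynomially many subproblems. A series-parallel realization need not have such an order. In $K_{2,n}$, for example, a single pair of vertices separates the terminals in exponentially many ways.

\subsection{Our Results}

Our main result answers the first part of Question~\ref{q:main}. Input distances are rational numbers written in binary.

\begin{theorem}\label{thm:sp}
There is a polynomial-time algorithm that decides whether a finite metric has a series-parallel realization, and outputs one if it does.
\end{theorem}

The algorithm is a dynamic program over separators of size two. Since the graph is unknown, three things have to be brought under control.

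The first is the \emph{numbers}. A Steiner vertex may slide continuously, and its position could depend on a long chain of other Steiner vertices. We show that such chains do not occur in a suitably extremal realization. Every number the algorithm needs is then a combination of $O(1)$ input distances.

The second is the \emph{distances to a separator}, which the metric does not determine in general. We show that on at least one side of each separator they are determined by $O(1)$ terminals and numbers. On the other side, a truncated version of them is enough.

The third is the \emph{set of terminals on each side}. We group the terminals into pieces that the separator cannot split, much as in the recognition of partial $k$-trees~\cite{ACP87}. Pieces on the side with determined distances can be realized on their own, so we can add them in parallel without knowing where they belong. What remains ranges over polynomially many sets.

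The exponent of the running time is a large constant, and we have not tried to reduce it. Our second result shows that the algorithm does not extend to larger excluded cliques unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:hard}
Let $\cC$ be a minor-closed class that contains all planar graphs but not all graphs. Then recognizing $\cC$-metrics is NP-complete.
\end{theorem}

This covers graphs of bounded genus, apex graphs, and $H$-minor-free graphs for every nonplanar $H$. Hardness in the planar case is the theorem of~\cite{DKK26}, and we use its gadget and its packing argument. Our addition is a frame that makes the gadget work in all these classes. Since the $K_3$-minor-free graphs are the forests, Question~\ref{q:main} has the following answer.

\begin{corollary}
Recognizing $K_t$-minor-free metrics takes polynomial time for $t\le4$ and is NP-complete for every fixed $t\ge5$.
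\end{corollary}

We leave open the complexity of recognizing metrics of treewidth at most $k$ for fixed $k\ge3$.

\paragraph{On notation.}
We write $n=|X|$ and assume $n\ge3$. In a realization $G$, a \emph{geodesic} is a shortest path between two distinct terminals. For a vertex $p$ and a terminal $x$, we abbreviate $d_G(p,x)$ to $p(x)$. Distinct terminals $x,y$ are \emph{tight at $p$} if $p(x)+p(y)=d(x,y)$. We say that $v_1\to\dots\to v_k$ is \emph{shortest} if some shortest path from $v_1$ to $v_k$ visits these vertices in this order. Consecutive ones may coincide.

\section{Polynomial-Time Algorithm for Series-Parallel Metrics}

A \emph{$2$-tree} is obtained from a triangle by repeatedly adding a vertex adjacent to both ends of an edge. A graph with at least three vertices is series-parallel exactly when it is a spanning subgraph of a $2$-tree. The \emph{branches} of an edge $pq$ in a $2$-tree $G$ are the components of $G-\{p,q\}$. The following standard facts hold by induction on the construction.
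\begin{itemize}
\item[(T1)] A branch of $pq$ contains exactly one common neighbor $r$ of $p$ and $q$. It consists of $r$, the branches of $pr$ not containing $q$, and the branches of $rq$ not containing $p$.
\item[(T2)] The neighbors of a vertex $p$ induce a tree $\Lambda_p$. Each component of $G-p-V(\Lambda_p)$ has exactly two neighbors, and they are adjacent in $\Lambda_p$. Hence each branch of an edge $pr$ contains exactly one component of $\Lambda_p-r$.
\end{itemize}

\begin{definition}
A realization $G$ is \emph{normal} if it is a $2$-tree and the following hold.
\begin{itemize}
\item[(N1)] No nonzero function $\Delta:E(G)\to\R$ sums to zero along every geodesic.
\item[(N2)] Every branch of every edge contains a terminal.
\end{itemize}
\end{definition}

By (N1), every edge lies on a geodesic, so it is a shortest path between its ends. By (N2), every Steiner vertex has degree at least three.

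\begin{lemma}\label{lm:normal}
Every series-parallel metric has a normal realization.
\end{lemma}
\begin{proof}
Take a series-parallel realization with the fewest vertices, and complete it to a $2$-tree with very long edges. Fix one geodesic $P_{xy}$ for each pair of terminals. Consider the nonnegative length functions under which each $P_{xy}$ has length $d(x,y)$ and no $x$--$y$ path is shorter. They form a nonempty polyhedron containing no line. Give $G$ the lengths at an extreme point of this polyhedron.

All lengths are positive, since contracting the edges of length zero would give a smaller realization. If $\Delta$ violated (N1), then adding $\pm\varepsilon\Delta$ to the lengths would stay in the polyhedron for small $\varepsilon$. So (N1) holds. Since every edge is a shortest path, a branch without terminals could be deleted. This gives (N2).
\end{proof}

Call a number \emph{short} if it is one quarter of a sum of at most $160$ terms of the form $\pm d(x,y)$. The short numbers can be listed in polynomial time. The next lemma is proved in Section~\ref{sec:short}.

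\begin{lemma}\label{lm:short}
In a normal realization, every edge length is short. Moreover, $p(x)$ is short whenever $x$ belongs to a pair that is tight at $p$.
\end{lemma}

For the analysis we fix a normal realization $G$. The algorithm does not know $G$.

\subsection{Replacing One Side of a Separator}

Let $pq$ be an edge of length $\ell$. A \emph{side} of $pq$ is a set $A$, with $\varnothing\ne A\subsetneq X$, that consists of the terminals in some branches of $pq$ and possibly of $p$ or $q$, if they are terminals. We call these the branches of $A$, and we call $p,q$ the \emph{poles} of $A$. A vertex outside the branches of $A$ is \emph{outer} for $A$. Every path from $A$ to an outer vertex meets a pole.

The complement $B=X\setminus A$ is also a side, and
\[
d(x,y)=\min\{p(x)+p(y),\ q(x)+q(y)\}\qquad(x\in A,\ y\in B).
\]
Put $\delta(w)=p(w)-q(w)$. A pair $x\in A$, $y\in B$ is tight at $p$ exactly when $\delta(x)+\delta(y)\le0$, and tight at $q$ exactly when $\delta(x)+\delta(y)\ge0$. Fix a minimizer $x^-$ and a maximizer $x^+$ of $\delta$ on $A$, and likewise $y^-,y^+$ on $B$.

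We say that $A$ is \emph{$p$-full} if every $x\in A$ is tight at $p$ with some terminal of $B$, or equivalently with $y^-$. We define \emph{$q$-full} in the same way, with $y^+$ in place of $y^-$. A side is \emph{exact} if it is both $p$-full and $q$-full.

\begin{lemma}\label{lm:exact}
The pair $x^-,y^-$ is tight at $p$, and the pair $x^+,y^+$ is tight at $q$. At least one of $A$ and $B$ is exact.
\end{lemma}
\begin{proof}
We have $|\delta|\le\ell$, and the two ends of a geodesic through the edge $pq$ have $\delta=-\ell$ and $\delta=\ell$. The first end is tight at $p$ with every terminal on the opposite side. The second is tight at $q$ with every terminal on the side opposite to it. This proves the first assertion.

If both ends lie on one side, the other side is exact. Otherwise, say the first end is in $A$ and the second is in $B$. Then $B$ is $p$-full and $A$ is $q$-full. If $\delta(x^+)+\delta(y^-)\le0$, then $A$ is also $p$-full. If not, then $B$ is also $q$-full.
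\end{proof}

When we replace the branches of $A$ by another graph, we allow the distances to the poles to change in the following way.

\begin{definition}
A pair $(u,v)\in\R^2$ is \emph{faithful} for $x\in A$ if
\[
\min\{u+p(y),\ v+q(y)\}=d(x,y)\qquad\text{for all }y\in B,
\]
and in addition $u=p(x)$ if $A$ is $p$-full, and $v=q(x)$ if $A$ is $q$-full.
\end{definition}

The \emph{window} $T_A$ is the interval $[\delta(y^-),\delta(y^+)]$, extended to $-\infty$ if $A$ is $p$-full and to $+\infty$ if $A$ is $q$-full.

\begin{lemma}\label{lm:window}
The pair $(u,v)$ is faithful for $x$ if and only if $\min\{u+\tau,v\}=\min\{p(x)+\tau,q(x)\}$ for all $\tau\in T_A$.
\end{lemma}
\begin{proof}
Call the two sides $\phi(\tau)$ and $\psi(\tau)$. For $\tau_0\le\tau\le\tau_1$ we have $\phi(\tau)=\min\{\phi(\tau_0)+\tau-\tau_0,\ \phi(\tau_1)\}$, and the same holds for $\psi$. So the set where $\phi=\psi$ is an interval. The first condition of faithfulness says that this interval contains $\delta(y)$ for all $y\in B$. It is unbounded below exactly when $u=p(x)$, and unbounded above exactly when $v=q(x)$.
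\end{proof}

\paragraph{Networks.}
The algorithm builds \emph{networks}. A network is an edge-weighted graph with two ordered poles, joined by a \emph{pole edge}, in which some vertices carry labels from $X$. Networks are generated by the following rules, and by swapping the poles or erasing labels.
\begin{itemize}
\item A \emph{basic} network is one edge of positive short length, with at most one label.
\item The \emph{parallel composition} of networks whose pole edges have the same length identifies these edges.
\item The \emph{series composition} of two networks identifies a pole of one with a pole of the other, and connects the two remaining poles by a new pole edge. Its length must be positive and short, and must satisfy the triangle inequalities with the two old pole edges.
\end{itemize}
Every network is an edge or a $2$-tree, and its pole edge is a shortest path. Composition does not change distances within the parts. A \emph{join} is a series or parallel composition of two networks, with any orientation of the poles.

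A network $N$ is a \emph{substitute for $A$ on $K\subseteq A$} if its pole edge has length $\ell$, each $x\in K$ labels exactly one vertex, $d_N=d$ on $K$, and the distances from each $x\in K$ to the two poles form a faithful pair.

\paragraph{Children of a side.}
We decompose sides recursively. A side consisting of a single pole has no children. A side made of two or more branches or poles is split arbitrarily into two sides $A_1,A_2$ of the same edge. A side consisting of a single branch is split by (T1) into a side $A_1$ of $pr$ and a side $A_2$ of $rq$, where $r$ goes to $A_1$ if it is a terminal. In this last case one child may be empty, and we regard the unlabeled edge of the appropriate length as its substitute. The recursion terminates. The \emph{descendants} of $A$ are $A$ and all the sides it produces.

The next lemma lets us replace both children at once.

\begin{lemma}\label{lm:replace}
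Let $A$ have children $A_1,A_2$, and let $N_i$ be a substitute for $A_i$ on $K_i$. Keep only the labels from $K_i$ in $N_i$. Then some join $N$ of $N_1$ and $N_2$ is a substitute for $A$ on $K_1\cup K_2$.
\end{lemma}
\begin{proof}
Join the networks as the children are joined in $G$, with a pole edge of length $\ell$. For $x\in K_i$ and a vertex $z$ outer for $A_i$, put
\[
\tilde d(x,z)=\min\{d_{N_i}(x,\pi)+d_G(\pi,z):\ \pi\text{ a pole of }A_i\}.
\]
If $z$ is a pole of $A$, $A_1$ or $A_2$, then $\tilde d(x,z)=d_N(x,z)$. By faithfulness, $\tilde d(x,y)=d(x,y)$ for every terminal $y\notin A_i$. Therefore, if a set $S$ of outer vertices meets every path from $y$ to a pole of $A_i$, then
\begin{equation}\label{eq:sep}
\min_{z\in S}\{\tilde d(x,z)+z(y)\}=d(x,y).
\end{equation}
We also need the following statement.
\begin{itemize}
\item[$(*)$] If $z$ is outer for $A_i$ and some terminal $y\notin A_i$ is tight at $z$ with all of $A_i$, then $\tilde d(x,z)=z(x)$ for all $x\in K_i$.
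\end{itemize}
To prove it, note first that $\tilde d(x,z)\ge\tilde d(x,y)-z(y)=z(x)$. Equality holds if $\pi\to z\to y$ is shortest for both poles $\pi$ of $A_i$. Otherwise, the shortest paths from the terminals of $A_i$ through $z$ to $y$ all meet the same pole $\pi$ on their way to $z$. Then $A_i$ is $\pi$-full, so $d_{N_i}(x,\pi)=\pi(x)$. Hence $\tilde d(x,z)\le\pi(x)+d_G(\pi,z)=z(x)$, which proves $(*)$.

Now let $x\in K_1\cup K_2$. Equation~\eqref{eq:sep} with $S=\{p,q\}$ gives the first condition of faithfulness for $A$. Statement $(*)$ with $z=p$ and with $z=q$ gives the other two.

It remains to compute $d_N(x,x')$ for $x\in K_1$ and $x'\in K_2$. If $S$ is the set of poles of $A_1$, then
\[
d_N(x,x')=\min_{\pi\in S}\{\tilde d(x,\pi)+\tilde d(x',\pi)\}.
\]
If $A_1$ is exact, then $\tilde d(x,\pi)=\pi(x)$, and~\eqref{eq:sep} for $A_2$ shows that the minimum is $d(x,x')$. Otherwise $X\setminus A_1$ is exact by Lemma~\ref{lm:exact}. For each $\pi\in S$, some terminal of $A_1$ is then tight at $\pi$ with all of $A_2$. By $(*)$ we get $\tilde d(x',\pi)=\pi(x')$, and~\eqref{eq:sep} for $A_1$ shows that the minimum is $d(x,x')$.
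\end{proof}

\subsection{Profiles and Pieces}

We now describe what the algorithm guesses about a separator.

\begin{definition}
A \emph{profile} is a triple $\Pi=(\ell,f,g)$, where $\ell$ is a positive short number and each of $f,g:X\to\R$ has the form
\[
w\mapsto\max\{d(w,s)-\alpha,\ d(w,s')-\alpha'\}
\]
with $s,s'\in X$ and $\alpha,\alpha'$ short. Put $d_\Pi(x,y)=\min\{f(x)+f(y),\ g(x)+g(y)\}$. Distinct terminals $x,y$ are \emph{linked} if $d(x,y)<d_\Pi(x,y)$. The \emph{pieces} of $\Pi$ are the connected components of this relation on $X$. A piece $D$ is \emph{proper} if $d(x,y)=d_\Pi(x,y)$ for all $x\in D$ and $y\notin D$.
\end{definition}

There are polynomially many profiles and pieces. To complementary sides $A,B$ of an edge $pq$ of length $\ell$ we assign the same profile $\Pi_A=\Pi_B=(\ell,f,g)$, where
\[
f(w)=\max_{s\in\{x^-,y^-\}}\{d(w,s)-p(s)\},\qquad
g(w)=\max_{s\in\{x^+,y^+\}}\{d(w,s)-q(s)\}.
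\]
This is a profile by Lemmas~\ref{lm:short} and~\ref{lm:exact}. The triangle inequality gives $f\le p$ and $g\le q$ on $X$.

\begin{lemma}\label{lm:profile}
The following hold for every side $A$.
\begin{enumerate}
\item For $x\in A$, the pair $(f(x),g(x))$ is faithful. In particular, $f=p$ and $g=q$ on an exact side.
\item $A$ is a union of pieces of $\Pi_A$. If $A$ is exact, these pieces are proper.
\item If $A$ is exact, $C\subseteq A$ is a piece of $\Pi_A$, and $A'$ is a descendant of $A$, then $A'\cap C$ is a union of pieces of $\Pi_{A'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Over $y\in B$, the quantity $d(x,y)-p(y)=\min\{p(x),\,q(x)-\delta(y)\}$ is largest at $y^-$. So $f(x)+p(y)\ge d(x,y)$, and similarly $g(x)+q(y)\ge d(x,y)$. Together with $f\le p$ and $g\le q$, these inequalities give all three conditions of faithfulness.

(2) One of $A,B$ is exact, so by (1) we have $d(x,y)=d_{\Pi_A}(x,y)$ for $x\in A$ and $y\in B$. In particular, no such pair is linked. If $A$ is exact, the triangle inequality gives $d\le d_{\Pi_A}$ within $A$. Equality then holds for pairs that are not linked.

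(3) Let $x,y\in A'$ be linked in $\Pi_{A'}$. The functions of this profile are at most the distances to the poles of $A'$, so every $x$--$y$ geodesic avoids those poles. It therefore stays in a branch of $A'$, which is contained in a branch of $A$. Thus $x,y$ are tight at neither $p$ nor $q$. By (1), they are linked in $\Pi_A$. So each piece of $\Pi_{A'}$ in $A'$ is contained in $C$ or disjoint from it.
\end{proof}

A \emph{task} is a triple $(\Pi,T,K)$. Here $\Pi=(\ell,f,g)$ is a profile, $K\subseteq X$, and $T$ is a nonempty closed interval whose finite endpoints are values of $f-g$. A network $N$ \emph{fits} the task if:
\begin{itemize}
\item its pole edge has length $\ell$, and its labels are the elements of $K$, each used once;
\item $d_N=d$ on $K$;
\item the distances $(u,v)$ from each $x\in K$ to the poles satisfy
\begin{equation}\label{eq:fit}
\min\{u+\tau,\ v\}=\min\{f(x)+\tau,\ g(x)\}\qquad\text{for all }\tau\in T.
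\end{equation}
\end{itemize}
For $T=\R$, condition~\eqref{eq:fit} says that $(u,v)=(f(x),g(x))$.

For a side $A$ and $K\subseteq A$, the triple $(\Pi_A,T_A,K)$ is a task. Indeed, either $A$ is exact and $T_A=\R$, or $B$ is exact and $\delta=f-g$ on $B$. By Lemmas~\ref{lm:window} and~\ref{lm:profile}(1), \emph{a network labeled by $K$ fits this task exactly when it is a substitute for $A$ on $K$.}

\subsection{The Algorithm}

The algorithm keeps a table of tasks, each stored with one network that fits it. Initially the table holds every task $(\Pi,T,\varnothing)$, with an unlabeled edge.

A piece $D$ of $\Pi$ is \emph{solved} if $(\Pi,\R,D)$ is in the table. It is \emph{free for $T$} if it is solved and proper, and $f(y)-g(y)\in T$ for all $y\in D$. For $C\subseteq X$, let $K(\Pi,T,C)$ be the union of those pieces of $\Pi$ that are contained in $C$ and are not free for $T$. Each round has three steps.

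\paragraph{Step 1: The available networks.}
The \emph{extension} of a stored task $(\Pi,T,K)$ is the parallel composition of its network with the networks of all solved pieces of $\Pi$ that are disjoint from $K$. The \emph{available} networks are these extensions and the basic networks. In each of them, a label occurs at most once.

\paragraph{Step 2: The current tasks.}
These are the tasks $(\Pi,\R,D)$ with $D$ a piece of $\Pi$, and the tasks $(\Pi,T,K(\Pi,T,C))$, where $C$ is $X$ or a piece of any profile.

\paragraph{Step 3: Joining.}
For each current task $(\Pi,T,K)$ not yet in the table and each join of two available networks, test whether labels can be erased so that the join fits the task. If so, store the result for this task.

\medskip
The algorithm stops after a round in which nothing is stored. It accepts if, in some join of two available networks, labels can be erased so that each terminal occurs once and $d_N=d$ on $X$. It then outputs this network, which is a series-parallel realization. So the algorithm never accepts wrongly.

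\begin{lemma}\label{lm:time}
The algorithm runs in polynomial time.
\end{lemma}
\begin{proof}
Each round has polynomially many current tasks. They change only when a new piece is solved, which happens polynomially many times. So the table has polynomial size, and the number of rounds is polynomial.

In a join, each label occurs at most twice, and we must choose one occurrence for each $x\in K$. Condition~\eqref{eq:fit} constrains a single choice and can be checked at the ends of $T$, as in Lemma~\ref{lm:window}. The condition $d_N(x,y)=d(x,y)$ constrains two choices. So each test, including the final one, is an instance of 2-SAT.

Before storing a network, we replace every part of its construction that has no remaining label by its pole edge. This changes no distance between the remaining vertices. A network stored in round $j$ has a construction tree of depth at most $2j$ and at most $n$ labels, so it has $O(nj)$ edges. All edge lengths are short, so all numbers have polynomial bit length.
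\end{proof}

\subsection{Completeness}

Suppose that $(X,d)$ is series-parallel, with normal realization $G$. All statements below refer to the last round.

\begin{lemma}\label{lm:complete}
Let $A$ be a side. Suppose that either $C=X$, or $A$ is exact and $C\subseteq A$ is a piece of $\Pi_A$. Assume that for every exact side $E$, all pieces of $\Pi_E$ in $E$ with fewer than $|C|$ elements are solved. Then for every descendant $A'$ of $A$:
\begin{enumerate}
\item some available network is a substitute for $A'$ on $A'\cap C$;
\item if $A'$ is exact, all pieces of $\Pi_{A'}$ in $A'\cap C$ are solved.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction from the leaves of the decomposition. Write $\Pi=\Pi_{A'}=(\ell,f,g)$ and $T=T_{A'}$. If $A'\cap C=\varnothing$, an unlabeled edge suffices, so assume otherwise. By Lemma~\ref{lm:profile}, the set $A'\cap C$ is a union of pieces of $\Pi$.

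After erasing labels, some join of two available networks is a substitute for $A'$ on $A'\cap C$. If $A'$ has children, this follows from the induction hypothesis and Lemma~\ref{lm:replace}. If $A'$ is a single pole, join a labeled edge with an unlabeled one. Since the last round stores nothing, \emph{every current task $(\Pi,T,K)$ with $K\subseteq A'\cap C$ is already in the table.}

Next we find a stored task $(\Pi,T,K)$ such that $A'\cap C$ is the disjoint union of $K$ and some pieces that are free for $T$.
\begin{itemize}
\item \textbf{$A'$ is exact.} Then $T=\R$. Every piece in $A'\cap C$ gives a current task, so it is solved. This proves (2). These pieces are also proper, hence free, and we take $K=\varnothing$.
\item \textbf{$A'$ is not exact.} Then $E=X\setminus A'$ is exact. Take $K=K(\Pi,T,C)$. A piece $D\subseteq C\cap E$ is smaller than $C$, because $C$ meets $A'$. So $D$ is solved by assumption. It is proper by Lemma~\ref{lm:profile}(2), and $f-g$ takes values in $T$ on $D$ by the definition of the window. Thus $D$ is free. It follows that $K\subseteq A'\cap C$, so $(\Pi,T,K)$ is stored. The other pieces in $A'\cap C$ are free by the definition of $K$.
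\end{itemize}

Let $N$ be the extension of $(\Pi,T,K)$. It contains every label of $A'\cap C$, and these labels satisfy~\eqref{eq:fit}. Distances within $K$ and within each free piece are correct. Now let $y$ lie in a free piece, and let $x$ lie in $K$ or in another free piece. Let $(u,v)$ be the distances from $x$ to the poles. Applying~\eqref{eq:fit} with $\tau=f(y)-g(y)\in T$ gives
\[
d_N(x,y)=\min\{u+f(y),\ v+g(y)\}=d_\Pi(x,y)=d(x,y).
\]
The last equality holds because the piece of $y$ is proper. So $N$ is a substitute for $A'$ on $A'\cap C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
By Lemma~\ref{lm:time}, it remains to show that the algorithm accepts every series-parallel metric. Lemma~\ref{lm:complete}(2) with $A'=A$ shows, by induction on $|C|$, that for every exact side $A$, every piece $C\subseteq A$ of $\Pi_A$ is solved. Hence the lemma also applies with $C=X$.

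Take a terminal $p$ and an edge $pq$, and consider the side $A=X\setminus\{p\}$. Some available network is a substitute for $A$ on all of $A$. Join it in parallel with an edge carrying the label $p$ at the corresponding pole. By faithfulness, the result realizes $d$, so the algorithm accepts.
\end{proof}

\subsection{Proof of Lemma~\ref{lm:short}}\label{sec:short}

For a Steiner vertex $p$, let $\Gamma_p$ be the graph whose edges are the pairs tight at $p$, with isolated terminals omitted. This graph is familiar from the theory of tight spans~\cite{Dre84}. Along an edge $xy$ of $\Gamma_p$ we have $p(y)=d(x,y)-p(x)$. We show that $\Gamma_p$ has bounded diameter, and then use (N1) to determine one value $p(x)$.

A \emph{pivot} for a neighbor $r$ of $p$ is a terminal $w$ such that $w\to p\to r$ is shortest. Pivots exist because the edge $pr$ lies on a geodesic. A geodesic from $w$ through $r$ can be rerouted through $p$. Hence:
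\begin{itemize}
\item[(P)] A pivot for $r$ is adjacent in $\Gamma_p$ to every terminal outside its own branch of $pr$.
\end{itemize}
Call $r$ \emph{internal} if it is not a leaf of $\Lambda_p$. Internal vertices exist because $p$ has degree at least three. If $r$ is internal, then $pr$ has at least two branches. By (P) and (N2), any two pivots for $r$ are then within distance $2$ in $\Gamma_p$.

\begin{claim}\label{cl:diam}
$\Gamma_p$ is connected and has diameter at most $8$.
\end{claim}
\begin{proof}
Call a terminal $x$ \emph{$r$-light} if $p(x)\le r(x)$. Pivots for $r$ are $r$-light. Every edge $xy$ of $\Gamma_p$ has an $r$-light end, since $p(x)+p(y)\le r(x)+r(y)$. Two $r$-light terminals in different branches of $pr$ are adjacent in $\Gamma_p$. So if two such terminals exist for some $r$, the diameter is at most $4$.

Otherwise, for each internal $r$, one branch of $pr$ contains all $r$-light terminals. Draw an arrow from $r$ to its $\Lambda_p$-neighbor in that branch. Following arrows in the tree $\Lambda_p$, we reach an arrow from $c$ to $c'$ such that $c'$ is a leaf or has an arrow back to $c$.

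A terminal is \emph{behind $c$} if it is outside the branch of $pc$ containing $c'$. If $c'$ is internal, define \emph{behind $c'$} symmetrically. Let $M$ be the set of the remaining terminals. By (T2), every path from $M$ to $p$ meets $c$ or $c'$.

Fix a geodesic $w\to p\to c\to y$. The pivot $w$ is $c$-light, so it is not behind $c$, and it is adjacent to all terminals behind $c$. If $c'$ is internal, fix a pivot $w'$ for $c'$. It is adjacent to all terminals behind $c'$. So an edge of $\Gamma_p$ with an end outside $M$ has both ends within distance $2$ of $w$ or of $w'$. For an edge with both ends in $M$, a corresponding geodesic through $p$ meets both $c$ and $c'$. One of its ends is then a pivot for $c$, so both are within distance $3$ of $w$.

It remains to show that $w'$, when defined, is within distance $3$ of $w$. If $w$ is behind $c'$, they are adjacent. Otherwise $w\in M$, so the fixed geodesic meets $c'$ before $p$. Then $y$ is a pivot for $c'$, and $y$ is adjacent to $w$.
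\end{proof}

Call $p$ \emph{bipartite} if it is a Steiner vertex and $\Gamma_p$ is bipartite. The two color classes of $\Gamma_p$ are then well defined. An edge $pq$ is \emph{mixed at $p$} if there are geodesics $x\to p\to q\to y$ and $x'\to p\to q\to y'$ such that $x$ and $x'$ have different colors. In that case $y$ and $y'$ have different colors too.

\begin{claim}\label{cl:mixed}
Let $p$ be bipartite. If $pq$ is mixed at $p$, then it has exactly two branches, and their terminal sets are the two color classes of $\Gamma_p$. At most one edge is mixed at $p$.
\end{claim}
\begin{proof}
Both $x$ and $x'$ are pivots for $q$, and they have no common neighbor in $\Gamma_p$. By (P), every terminal lies in the branch of $x$ or in the branch of $x'$. If these branches differ, (P) and (N2) give the first assertion.

Suppose they coincide. Then $pq$ has only one branch, so $q$ is a leaf of $\Lambda_p$, and its neighbor $r$ in $\Lambda_p$ is internal. Let $Z$ be the set of terminals in the branches of $pr$ not containing $q$, and let $\bar Z=X\setminus Z$. Both sets are nonempty. A path from $\bar Z$ to $p$ avoiding $q$ meets $r$, and so does a path from $Z$ to $q$ avoiding $p$.
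\begin{itemize}
\item Suppose $x\in\bar Z$. Its geodesic is then $x\to r\to p\to q\to y$, so $y\in\bar Z$ and $y$ is a pivot for $r$. By (P), all of $Z$ has the color of $x$. Hence $x'\in\bar Z$, and by the same argument all of $Z$ has the color of $x'$. This is impossible, so $x,x'\in Z$.
\item Suppose $y\in Z$. Its geodesic is then $x\to p\to q\to r\to y$, so $x$ is a pivot for $r$. By (P), all of $\bar Z$ has the color of $y$. Hence $y'\in Z$, and all of $\bar Z$ also has the color of $y'$. This is impossible, so $y,y'\in\bar Z$.
\end{itemize}
Put $\delta(w)=p(w)-r(w)$. Tightness gives $\delta(x)+\delta(y)\le0$ and $\delta(x')+\delta(y')\le0$. So $\delta(x)+\delta(y')\le0$ or $\delta(x')+\delta(y)\le0$. Since $Z$ is a side of $pr$, one of $xy'$ and $x'y$ is an edge of $\Gamma_p$. Its ends have the same color, a contradiction. This proves the first assertion.

Now suppose that distinct edges $pq$ and $pr$ are both mixed at $p$. The terminals in the branch of $pq$ not containing $r$ form a color class. Since $pr$ is mixed, this class contains a terminal $y$ such that $y\to r\to p$ is shortest. That path meets $q$ before $r$, so $d_G(q,p)>d_G(r,p)$. By symmetry the reverse inequality also holds, a contradiction.
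\end{proof}

\begin{claim}\label{cl:pin}
Every bipartite vertex $p$ has a mixed edge $pq$. If $q$ is bipartite, then $pq$ is not mixed at $q$.
\end{claim}
\begin{proof}
Let $\sigma$ color $\Gamma_p$ with $\pm1$. For an edge $pr$ that is not mixed at $p$, put $\Delta(pr)=\sigma(y)$, where $x\to p\to r\to y$ is any geodesic. This is well defined and nonzero. A geodesic that passes through $p$ on two such edges receives opposite values from them. If no edge is mixed at $p$, then extending $\Delta$ by zero contradicts (N1).

Suppose that $q$ is bipartite and $pq$ is mixed at both ends. By Claim~\ref{cl:mixed}, $\sigma$ also colors $\Gamma_q$ properly, and no other edge is mixed at $p$ or at $q$. Define $\Delta$ as above on the other edges at $p$ and at $q$. Let it be zero on $pq$ and on all remaining edges. A geodesic from $x$ to $y$ that uses $pq$ receives $\sigma(x)+\sigma(y)=0$. On any other geodesic, the values cancel separately at $p$ and at $q$. This again contradicts (N1).
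\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:short}]
A \emph{$k$-sum} is a sum of at most $k$ terms $\pm d(x,y)$. Let $x$ belong to a pair tight at $p$. If $p$ is a terminal, $2p(x)$ is a $2$-sum. If $p$ is a Steiner vertex that is not bipartite, Claim~\ref{cl:diam} gives an odd closed walk of length at most $17$ through $x$ in $\Gamma_p$. The alternating sum along it shows that $2p(x)$ is a $17$-sum.

Let $p$ be bipartite, with mixed edge $pq$ and terminals $x,x'$ as in the definition. An odd path in $\Gamma_p$ shows that $p(x)+p(x')$ is a $7$-sum. Both geodesics use $pq$ in the same direction, so
\[
p(x)-p(x')=q(x)-q(x').
\]
If $q$ is not bipartite, twice the right-hand side is a $34$-sum by the first paragraph. If $q$ is bipartite, then $x$ and $x'$ have the same color in $\Gamma_q$ by Claim~\ref{cl:pin}, and the right-hand side is an $8$-sum. In both cases $4p(x)$ is a $48$-sum. By Claim~\ref{cl:diam}, $4p(w)$ is then an $80$-sum for every vertex $w$ of $\Gamma_p$.

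Finally, each edge $pq$ lies on a geodesic $x\to p\to q\to y$ and has length $q(x)-p(x)$. Four times this length is a $160$-sum.
\end{proof}

\section{Hardness for Classes Containing the Planar Graphs}

We now prove Theorem~\ref{thm:hard}. For membership in NP, we use that every realization has a minor with $O(n^4)$ vertices that realizes the same metric with suitable lengths~\cite{KNZ14}. We guess this graph and a shortest path for each pair of terminals. Membership in $\cC$ can be tested in polynomial time~\cite{RS95,RS04}. Nonnegative lengths can be found by linear programming, and edges of length zero are contracted.

For hardness we reduce from \textsc{3-Partition}. The input consists of integers $x_1,\dots,x_{3m}$ and $W$, with $W/4<x_i<W/2$ and $\sum_ix_i=mW$. The question is whether the $x_i$ split into $m$ triples of sum $W$. This is NP-hard even when $W=m^{O(1)}$~\cite{GJ79}. Put $L=2mW$.

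\paragraph{Step 1: The graph $F$.}
Let $k\ge1$ be the least number such that some graph outside $\cC$ can be drawn in the plane with $k$ crossings. Take such a drawing and choose one crossing. Subdivide the two edges just before and after it, so that the crossing edges become $ab$ and $q_0q_m$. Add the uncrossed cycle $a\,q_0\,b\,q_m$ around the crossing. By further subdividing and adding uncrossed edges, make the graph connected. Call the result $F$, and call $a,b,q_0,q_m$ its \emph{corners}.

Since $\cC$ is minor-closed, $F\notin\cC$. The graph $F_0=F-ab-q_0q_m$ is connected. It has a drawing with $k-1$ crossings in which the cycle of corners bounds an empty disk. Up to the names of their vertices, both graphs depend only on $\cC$.

\paragraph{Step 2: The gadget $J$.}
This is the gadget of~\cite{DKK26}, with slightly different lengths. It has a path $q_0,q_1,\dots,q_m$, called the \emph{spine}, with edges of length $2W$. Every $q_j$ is joined to $a$ and to $b$ by edges of length $L$. For each $i$ there is a path $a,u_i,v_i,b$ with edge lengths $x_i$, $2L$, $x_i$. For $i\ne h$, the distances in $J$ satisfy
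\begin{equation}\label{eq:dist}
\begin{aligned}
d(q_j,q_{j'})&=2W|j-j'|, & d(a,q_j)&=L, & d(u_i,q_j)&=L+x_i,\\
d(a,u_i)&=x_i, & d(a,v_i)&=2L+x_i, & d(u_i,v_i)&=2L,\\
d(u_i,u_h)&=x_i+x_h, & d(u_i,v_h)&=2L+x_i+x_h, & d(a,b)&=2L.
\end{aligned}
\end{equation}
The others follow by exchanging $a$ with $b$ and every $u_i$ with $v_i$. All are at most $3L$.

\paragraph{Step 3: The metric.}
The \emph{frame} is obtained from $F_0$ by replacing each edge with a path of $20L$ edges of length one. Glue it to $J$ at the corners, and let $(X,d)$ be the shortest-path metric on all vertices of the resulting graph. It has polynomial size. The frame is too long to shorten any distance in $J$, so~\eqref{eq:dist} still holds.

\subsection{Completeness}

Suppose that the partition exists. If the $j$-th triple is $\{x_i,x_h,x_l\}$, subdivide $q_{j-1}q_j$ by vertices $z_i,z_h,z_l$ into edges of lengths $x_i$, $x_i+x_h$, $x_h+x_l$, $x_l$. Replace every edge $u_iv_i$ by edges $u_iz_i$ and $z_iv_i$ of length $L$. The new gadget $J'$ can be drawn without crossings in the empty disk. So its union with the frame has a drawing with $k-1$ crossings, and belongs to $\cC$.

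It suffices to show that $J'$ preserves the distances of $J$. Clearly none increases. For $w\in V(J)$, extend the function $\phi=d(w,\cdot)$ to $J'$ by
\[
\phi(z_i)=\begin{cases}
\text{the distance from $w$ to $z_i$ along the spine}&\text{if }w\in\{q_0,\dots,q_m\},\\
L+x_i&\text{if }w\in\{a,b\},\\
L&\text{if }w\in\{u_i,v_i\},\\
L+x_i+x_h&\text{if }w\in\{u_h,v_h\},\ h\ne i.
\end{cases}
\]
In the first case, $x_i\le\phi(z_i)\le L$ and $\phi(u_i)=\phi(v_i)=L+x_i$. In the other cases, \eqref{eq:dist} shows that $\phi(z_i)$ differs by $L$ from $\phi(u_i)$ and $\phi(v_i)$, by $x_i$ from each $\phi(q_j)$, and by at most $x_i+x_l$ from each $\phi(z_l)$. So across every edge of $J'$, the function $\phi$ changes by at most the length of the edge. Hence no distance from $w$ decreases.

\subsection{Soundness}

Suppose that $G\in\cC$ realizes $(X,d)$. For each frame edge, choose a shortest path in $G$ between its ends, and let $\widehat F$ be the union of these paths.

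\begin{lemma}\label{lm:frame}
$\widehat F$ is a subdivision of $F_0$. A shortest path in $G$ between two vertices of $J$ meets $\widehat F$ only in corners.
\end{lemma}
\begin{proof}
The paths for two incident frame edges together form a shortest path of length $2$, so they share only their common end. Suppose that the paths for disjoint frame edges $xy$ and $x'y'$ meet. Switching them at a common vertex, as in~\cite{CPT26,DKK26}, gives $d(x,x')+d(y,y')\le2$ and $d(x,y')+d(y,x')\le2$. All four distances are then $1$. So the frame contains a triangle, which is false. This proves the first assertion.

Let $w,w'\in V(J)$. Let $z$ be a vertex of $\widehat F$ at distance $\tau>0$, measured in $\widehat F$, from the nearest corner $c$. Compare $z$ with the ends of a frame edge whose path contains it. If $\tau\le4L$, this gives $d_G(z,w)=\tau+d(c,w)$ and $d_G(z,w')=\tau+d(c,w')$, whose sum exceeds $d(w,w')$. If $\tau>4L$, it gives $d_G(z,w)\ge4L-1>d(w,w')$. In neither case is $z$ on a shortest $w$--$w'$ path.
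\end{proof}

Let $Q$ be a shortest path in $G$ through $q_0,\dots,q_m$. Let $P_i$ be a walk formed by shortest paths from $a$ to $u_i$, from $u_i$ to $v_i$, and from $v_i$ to $b$. If $P_i$ and $Q$ were disjoint, then by Lemma~\ref{lm:frame} the graph $\widehat F\cup P_i\cup Q$ would contain a subdivision of $F$. This is impossible because $F\notin\cC$. So $P_i$ meets $Q$ at some vertex $z_i$.

Every vertex of $Q$ is at distance at least $L-W>x_i$ from $a$ and from $b$. Hence $z_i$ lies on the part of $P_i$ between $u_i$ and $v_i$. We finish with the packing argument of~\cite{DKK26}. For all $j$ and all $h\ne i$, the triangle inequality gives
\begin{align*}
d(u_i,q_j)+d(v_i,q_j)&\le 2L+2d_G(z_i,q_j),\\
d(u_i,v_h)+d(u_h,v_i)&\le 4L+2d_G(z_i,z_h).
\end{align*}
By~\eqref{eq:dist}, we obtain $d_G(z_i,q_j)\ge x_i$ and $d_G(z_i,z_h)\ge x_i+x_h$. Thus the intervals of $Q$ with centers $z_i$ and radii $x_i$ have disjoint interiors, and each lies within one segment from $q_{j-1}$ to $q_j$. A segment has length $2W$, so the numbers $x_i$ assigned to it sum to at most $W$. Their total is $mW$, so each sum is exactly $W$. Since $W/4<x_i<W/2$, each segment receives three numbers. This is the required partition, and Theorem~\ref{thm:hard} follows.

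\end{document}
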